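\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\partial_\sigma\mathcal{T}}
\newcommand{\ga}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\d}{{\rm d}}
\newcommand{\st}{{\rm Stab}}
\newcommand{\pst}{{\rm PStab}}

\begin{document}

\title[Acylindrical hyperbolicity: a direct proof]{A direct proof of acylindrical hyperbolicity\\ for groups acting on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minasyan and Osin proved that a group acting minimally on a simplicial tree, with no fixed end and with a segment whose stabilizer is finite, is virtually cyclic or acylindrically hyperbolic. We give a short proof of this theorem straight from the definitions, by writing down the required generating set. The proof does not involve WPD elements, projection complexes or hyperbolically embedded subgroups.
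\end{abstract}

\maketitle

\section{Introduction}

Let a group $G$ act by isometries on a metric space $(S,\d)$. The action is called \emph{acylindrical} if to each $\e>0$ one can assign constants $R$ and $N$ so that
$$
\d(x,y)\ge R \quad\Longrightarrow\quad \big|\{g\in G \mid \d(x,gx)\le \e,\ \d(y,gy)\le \e\}\big|\le N
$$
for all $x,y\in S$. This is Bowditch's extension \cite{Bow} of a condition that Sela \cite{Sel} introduced for trees. We work with the following definition of Osin \cite{Osi}, in the form used in \cite{MO}.

\begin{df}\label{df:ah}
A group $G$ is \emph{acylindrically hyperbolic} if, for some finite or infinite generating set $X$, the Cayley graph $\ga(G,X)$ is hyperbolic, has at least three points in its Gromov boundary, and is acted on acylindrically by $G$.
\end{df}

Many examples come from a criterion of Minasyan and Osin \cite[Theorem 2.1]{MO} for groups acting on trees, which is stated as Theorem \ref{main} below. They applied it to amalgamated products, HNN-extensions, one-relator groups and ${\rm Aut}\,k[x,y]$. The hypotheses of the criterion are elementary, but its proof rests on a good deal of theory. It has three stages.

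\begin{itemize}
\item Gromov's classification of actions on hyperbolic spaces and his density theorem for endpoints of axes \cite{Gro} yield a hyperbolic element whose axis contains a given segment with finite stabilizer. This element is shown to satisfy the weak proper discontinuity (WPD) condition of Bestvina and Fujiwara \cite{BF}.

\medskip

\item Dahmani, Guirardel and Osin \cite{DGO} turn a WPD element into a hyperbolically embedded subgroup, using the projection complexes of Bestvina, Bromberg and Fujiwara \cite{BBF}.

\medskip

\item Osin \cite{Osi} turns a hyperbolically embedded subgroup into a generating set as in Definition \ref{df:ah}.
\end{itemize}

The first stage is carried out in \cite{MO}. The other two, which contain most of the work, enter through \cite[Theorem 1.2]{Osi}. The shortest alternative we know of is due to Bestvina, Bromberg, Fujiwara and Sisto \cite{BBFS} and avoids hyperbolically embedded subgroups. There one still has to find the WPD element, check the projection axioms for the translates of its axis, develop the geometry of the projection complex, and then pass from this complex to a Cayley graph.

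The purpose of this paper is to replace all three stages by one elementary construction. The whole proof occupies Section \ref{sec:proof}, and it uses only the definitions and basic facts listed in Section \ref{sec:prelim}.

\section{Main results}\label{sec:results}

\subsection{The criterion and the generating set}
Groups act on simplicial trees by automorphisms. Inversions are allowed, and no finiteness or countability assumption is made on the group, the tree or the quotient graph. An action on a tree $\T$ is \emph{minimal} if the only non-empty invariant subtree is $\T$. We write $\partial\T$ for the set of ends of $\T$, and $\st_G$ and $\pst_G$ for setwise and pointwise stabilizers.

\begin{thm}[Minasyan--Osin]\label{main}
Consider a minimal action of a group $G$ on a simplicial tree $\T$ with no fixed point in $\partial\T$. If $|\pst_G(\{u,v\})|<\infty$ for some vertices $u,v$ of $\T$, then $G$ is virtually cyclic or acylindrically hyperbolic.
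\end{thm}

Our construction makes sense for an arbitrary action of $G$ on $\T$. Fix a segment $\sigma$ of $\T$ of length $\ell\ge 2$ and an interior vertex $o$ of $\sigma$. The translates $g\sigma$, $g\in G$, viewed as unoriented segments, will be called \emph{copies}. Set
\begin{equation}\label{eq:X}
X=\{g\in G\mid [o,go] \text{ contains no copy}\}.
\end{equation}
Let $\E$ be the set of ends of $\T$ represented by rays that contain infinitely many copies. This property does not depend on the ray representing a given end, and $\E$ is $G$-invariant.

\begin{thm}\label{thm:cayley}
For any action of a group $G$ on a simplicial tree $\T$ and any $\sigma$, $o$ as above, the following hold.
\begin{enumerate}
\item[(a)] The set $X$ generates $G$, and $\ga(G,X)$ is hyperbolic.
\item[(b)] If $\st_G(\sigma)$ is finite, then $G$ acts acylindrically on $\ga(G,X)$.
\item[(c)] The set $\E$ injects into $\partial\ga(G,X)$.
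\end{enumerate}
\end{thm}

In deducing Theorem \ref{main}, minimality and the absence of a fixed end are needed only to show that $|\E|\ge 2$. Some by-products are recorded in Section \ref{sec:app}. For instance, $\ga(G,X)$ is quasi-isometric to a tree, and its loxodromic elements can be read off from $\T$.

\subsection{Related work}
Each ingredient of the proof has a predecessor. The closest is \cite[Section 3]{BBFS}. In a projection complex, two vertices are adjacent when no large projection lies between them. Hyperbolicity is derived there from a bottleneck property of standard paths, and acylindricity from the pigeonhole principle. We follow this outline with copies of one finite segment in place of large projections to axes, so that there are no axes to find and no axioms to check. Similar adjacency rules appear in the proof of \cite[Theorem 5.4]{Osi} and in Zbinden's contraction space \cite{Zb}, and the elements of $X$ are a version of Yang's barrier-free elements \cite{Yang}. For general results on adding edges to hyperbolic graphs and quasi-trees, see Kapovich and Rafi \cite{KR} and Balasubramanya \cite{Bal}.

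Counting copies of a segment, with an error concentrated at the center of a tripod, is the idea behind Brooks's quasimorphisms \cite{Br} and their analogues for trees \cite{MS,IPS}. Covering the elements that almost fix two points by cosets of a segment stabilizer is the idea of \cite[Lemma 4.2]{MO}, where displacement is measured in $\T$ rather than in $\ga(G,X)$. Finally, Lemma \ref{lem:flip} is the well-known tree case of the Flipping Lemma of Caprace and Sageev \cite{CS}; we include a proof. None of these results is assumed below.

\section{Preliminaries}\label{sec:prelim}

\subsection{Trees}
The segment joining vertices $x,y$ of a tree is denoted by $[x,y]$. Every path from $x$ to $y$ covers $[x,y]$. Any three vertices $x,y,z$ have a \emph{median}, the unique vertex common to $[x,y]$, $[y,z]$ and $[x,z]$. If $H$ is a subtree, then every segment from $x$ to a vertex of $H$ passes through the vertex of $H$ nearest to $x$. A \emph{half-tree} is one of the two subtrees left after deleting an open edge.

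\subsection{Hyperbolic graphs}
Every point of a connected graph is within distance $1/2$ of a vertex, so hyperbolicity and acylindricity may be tested on vertices. In particular, a connected graph $\ga$ is hyperbolic if there is $\delta$ such that each side of a geodesic triangle with corners at vertices lies in the $\delta$-neighborhood of the union of the other two sides.

The Gromov product is $(a\cdot b)_c=\frac12\big(\d(a,c)+\d(c,b)-\d(a,b)\big)$. The boundary $\partial\ga$ consists of the sequences $(a_n)$ with $(a_m\cdot a_n)_c\to\infty$ as $m,n\to\infty$, where $(a_n)$ and $(b_n)$ are identified if $(a_n\cdot b_n)_c\to\infty$. Neither condition depends on the base point $c$.

\section{Cayley graphs associated to segments}\label{sec:proof}

\subsection{Hyperbolicity and acylindricity}
Let $G$, $\T$, $\sigma$, $\ell$, $o$ and $X$ be as in Theorem \ref{thm:cayley}. For vertices $x,y$ of $\T$ and elements $a,b\in G$, put
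$$
\C(x,y)=\{\text{copies contained in } [x,y]\},\qquad I(a,b)=\{c\in G\mid co\in[ao,bo]\}.
$$
Clearly $g\,\C(x,y)=\C(gx,gy)$ for all $g\in G$, and hence $X=X^{-1}$. Let $\d$ denote the distance in $\ga=\ga(G,X)$, which a priori could be infinite. By \eqref{eq:X},
\begin{equation}\label{eq:adj}
\d(a,b)\le 1 \quad\Longleftrightarrow\quad \C(ao,bo)=\emptyset .
\end{equation}
By a \emph{path} of length $n\ge1$ in $\ga$ we mean a sequence $a_0,\dots,a_n\in G$ with $\d(a_i,a_{i+1})\le 1$ for all $i$.

\begin{lemma}\label{lem:basic}
Let $a,b\in G$.
\begin{enumerate}
\item[(a)] There is a path from $a$ to $b$ of length $|\C(ao,bo)|+1$ that is contained in $I(a,b)$. In particular, $X$ generates $G$.
\item[(b)] If $c\in I(a,b)$, then every path from $a$ to $b$ has two consecutive terms that are both within distance $1$ of $c$. In particular, $(a\cdot b)_c\le 1$.
\item[(c)] For every vertex $x$ of $\T$, we have $|\C(x,bo)\setminus\C(x,ao)|\le \ell\,\d(a,b)$.
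\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every copy has an interior vertex in the orbit $Go$. Choose one in each copy from $\C(ao,bo)$, and list the chosen vertices as $c_1o,\dots,c_no$ in order from $ao$ to $bo$, allowing repetitions. Put $c_0=a$ and $c_{n+1}=b$. No chosen vertex is interior to $[c_io,c_{i+1}o]$, so this segment contains no copy. By \eqref{eq:adj}, $c_0,\dots,c_{n+1}$ is a path.

(b) Let $a_0,\dots,a_n$ be a path from $a$ to $b$. The segments $[a_io,a_{i+1}o]$ cover $[ao,bo]$, so one of them contains $co$. That segment contains no copy, and hence neither do $[a_io,co]$ and $[co,a_{i+1}o]$. Thus $c$ is within distance $1$ of both $a_i$ and $a_{i+1}$. It follows that $\d(a,c)+\d(c,b)\le n+1$. Taking $n=\max\{\d(a,b),1\}$ gives $(a\cdot b)_c\le 1$.

(c) By induction on $\d(a,b)$, it suffices to treat the case $\d(a,b)=1$. Let $m$ be the median of $x,ao,bo$, and let $\tau\in\C(x,bo)\setminus\C(x,ao)$. Then $\tau$ lies neither in $[x,m]\subseteq[x,ao]$ nor, by \eqref{eq:adj}, in $[m,bo]\subseteq[ao,bo]$. So $m$ is an interior vertex of $\tau$. Fewer than $\ell$ subsegments of $[x,bo]$ of length $\ell$ have this property.
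\end{proof}

\begin{lemma}\label{lem:hyp}
Every vertex of a geodesic in $\ga$ from $a\in G$ to $b\in G$ is within distance $2$ of every path from $a$ to $b$. In particular, $\ga$ is hyperbolic.
\end{lemma}

\begin{proof}
We may assume $a\ne b$. Let $a=a_0,\dots,a_n=b$ be the geodesic and let $0\le k\le n$. Along the path from Lemma \ref{lem:basic}(a), the distance to $a$ goes from $0$ to $n$ in steps of size at most $1$. So $\d(a,c)=k$ for some $c\in I(a,b)$. By Lemma \ref{lem:basic}(b), $c$ is within distance $1$ of both $a_i$ and $a_{i+1}$ for some $i$. This forces $k\in\{i,i+1\}$, whence $\d(a_k,c)\le1$. By Lemma \ref{lem:basic}(b) again, $c$ is within distance $1$ of every path from $a$ to $b$. This proves the first claim. For the second, apply the first to the path formed by two sides of a geodesic triangle.
\end{proof}

\begin{lemma}\label{lem:acyl}
Suppose that $s=|\st_G(\sigma)|$ is finite. Let $r\in\N$ and $M=\ell r$. If $a,b\in G$ and $\d(a,b)\ge 2M+2$, then at most $(2M+1)(3M+1)s$ elements $g\in G$ satisfy $\d(a,ga)\le r$ and $\d(b,gb)\le r$.
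\end{lemma}

\begin{proof}
Put $x=ao$ and $y=bo$, and list the copies in $[x,y]$ as $\tau_1,\dots,\tau_n$ in order of increasing distance from $x$. By Lemma \ref{lem:basic}(a), $n\ge 2M+1$. Let $g$ be as in the statement. Applying Lemma \ref{lem:basic}(c) once at each endpoint, we obtain
$$
|\C(gx,gy)\setminus\C(x,y)|\le|\C(gx,gy)\setminus\C(gx,y)|+|\C(gx,y)\setminus\C(x,y)|\le 2M .
$$
Hence $g\tau_i=\tau_j$ for some $i\le 2M+1$ and some $j$. Let $q$ be the endpoint of $\tau_j$ farther from $x$. Since $g^{-1}q\in\tau_i$, another application of Lemma \ref{lem:basic}(c) gives
$$
j=|\C(x,q)|\le|\C(gx,q)|+M=|\C(x,g^{-1}q)|+M\le i+M\le 3M+1 .
$$
So there are at most $(2M+1)(3M+1)$ possible pairs $(i,j)$. For each pair, at most $s$ elements of $G$ take $\tau_i$ to $\tau_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cayley}]
Parts (a) and (b) follow from Lemmas \ref{lem:basic}--\ref{lem:acyl}. To prove (c), let $\xi\in\E$. The ray $[o,\xi)$ contains infinitely many vertices of $Go$; list them in order as $a_1o,a_2o,\dots$. Lemma \ref{lem:basic}(c) with $x=o$ gives $\ell\,\d(1,a_n)\ge|\C(o,a_no)|\to\infty$. For $m\le n$ we have $a_m\in I(1,a_n)$, so Lemma \ref{lem:basic}(b) yields
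$$
(a_m\cdot a_n)_1=\d(1,a_m)-(1\cdot a_n)_{a_m}\ge \d(1,a_m)-1 .
$$
Thus $(a_n)$ defines a point of $\partial\ga$. Let $(b_n)$ be obtained in the same way from an end $\eta\in\E\setminus\{\xi\}$, and fix $m$ with $a_mo\notin[o,\eta)$. For all $n\ge m$ we have $a_m\in I(a_n,b_n)$, and so $(a_n\cdot b_n)_{a_m}\le1$. Hence the two sequences define different points of $\partial\ga$.
\end{proof}

\begin{cor}\label{cor:two}
If $\st_G(\sigma)$ is finite and $|\E|\ge2$, then either $G$ is virtually cyclic or $X$ satisfies all the requirements of Definition \ref{df:ah}.
\end{cor}

\begin{proof}
If $|\E|\ge3$, apply Theorem \ref{thm:cayley}. If $|\E|=2$, then $G$ preserves the line joining these two ends. The line contains a copy, so the resulting homomorphism from $G$ to the infinite dihedral group has finite kernel. Hence $G$ is virtually cyclic.
\end{proof}

\subsection{Minimal actions}
It remains to find a ray containing infinitely many copies.

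\begin{lemma}\label{lem:flip}
If $G$ acts minimally on $\T$ and fixes no end, then for every half-tree $H$ there is $g\in G$ with $gH\cap H=\emptyset$.
\end{lemma}

\begin{proof}
Suppose not. Then any two translates of $H$ meet. On the other hand, $\bigcap_{g\in G}gH=\emptyset$ by minimality. For a vertex $x$, let $x_g$ be the vertex of $gH$ nearest to $x$, and put $\rho(x)=\bigcup_{g\in G}[x,x_g]$.

Given $g,h\in G$, pick a vertex $w\in gH\cap hH$. Both $x_g$ and $x_h$ lie on $[x,w]$. Hence the segments $[x,x_g]$ and $[x,x_h]$ are nested, and if the second is at least as long as the first, then $x_h\in[x_g,w]\subseteq gH$. There is no longest segment $[x,x_h]$, because then $x_h$ would lie in every $gH$. Therefore $\rho(x)$ is a ray, and it has a subray in every $gH$.

If two rays $\rho(x)$ and $\rho(y)$ had different ends, the line joining these ends would lie in every $gH$, which is impossible. So all the rays $\rho(x)$ have the same end. Since $g\rho(x)=\rho(gx)$ for all $g\in G$, this end is fixed by $G$, a contradiction.
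\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\T$ has at most two vertices, then $\pst_G(\{u,v\})$ has index at most $2$ in $G$, and $G$ is finite. Otherwise $[u,v]$ lies in a segment $\sigma$ of length at least $2$, and $|\st_G(\sigma)|\le2|\pst_G(\{u,v\})|<\infty$.

Let $[x,y]$ be any segment of positive length, and let $H$ be the half-tree that contains $x$ and is cut off by the last edge of $[x,y]$. By Lemma \ref{lem:flip}, there is $g\in G$ with $gH\cap H=\emptyset$. The segment $[x,gx]$ leaves $H$ and enters $gH$, so it contains both $[x,y]$ and $[gy,gx]$. As $H$ and $gH$ are disjoint, the only vertices these two subsegments can share are $y$ and $gy$. A copy has at least three vertices, so they share no copy. Thus $[x,y]$ extends to a segment $[x,gx]$ with
$$
|\C(x,gx)|\ge 2|\C(x,y)|.
$$
Starting from $\sigma$ and iterating, we obtain a ray containing infinitely many copies. So the $G$-invariant set $\E$ is non-empty. Since $G$ fixes no end, $|\E|\ge2$, and Corollary \ref{cor:two} completes the proof.
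\end{proof}

\section{Applications}\label{sec:app}

\subsection{A criterion in terms of axes}
For subgroups of graph products, Minasyan and Osin use a variant of Theorem \ref{main}, namely the last assertion of \cite[Corollary 4.3]{MO}. It can also be obtained without the WPD condition.

\begin{cor}\label{cor:axis}
Let $G$ act on a simplicial tree $\T$. If the axis of some hyperbolic element $h\in G$ contains vertices $u,v$ with $|\pst_G(\{u,v\})|<\infty$, then $G$ is virtually cyclic or acylindrically hyperbolic.
\end{cor}

\begin{proof}
Choose a segment $\sigma\supseteq[u,v]$ of length at least $2$ on the axis. The copies $h^n\sigma$, $n\in\mathbb Z$, show that both ends of the axis belong to $\E$. Now apply Corollary \ref{cor:two}.
\end{proof}

\subsection{Geometry of the Cayley graph}
Using projection complexes and hyperbolically embedded subgroups, Balasubramanya \cite{Bal} proved that the Cayley graph in Definition \ref{df:ah} can always be chosen quasi-isometric to a tree. For the groups considered here, the explicit set \eqref{eq:X} already achieves this. To see it we use Manning's criterion \cite[Theorem 4.6]{Man}: a geodesic space is quasi-isometric to a simplicial tree if there is $\Delta>0$ such that any two points have a midpoint lying at distance less than $\Delta$ from every continuous path between them.

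\begin{cor}\label{cor:qt}
In the setting of Theorem \ref{thm:cayley}, the graph $\ga=\ga(G,X)$ is quasi-isometric to a tree. An element $g\in G$ acts loxodromically on $\ga$ if it is hyperbolic on $\T$ and its axis contains a copy. Otherwise $\langle g\rangle$ has bounded orbits in $\ga$.
\end{cor}

\begin{proof}
Given a geodesic between two points of $\ga$ at distance more than $2$, apply Lemma \ref{lem:hyp} to its first and last vertices. This verifies Manning's criterion with $\Delta=4$.

By parts (a) and (c) of Lemma \ref{lem:basic},
$$
\ell^{-1}|\C(o,g^no)|\le\d(1,g^n)\le|\C(o,g^no)|+1 .
$$
If $g$ fixes a point of $\T$, the segments $[o,g^no]$ have bounded length. Suppose that $g$ is hyperbolic with translation length $t\ge1$. For $n\ne0$, the segment $[o,g^no]$ consists of a piece of the axis of length $|n|t$ and two segments whose lengths do not depend on $n$. Hence $|\C(o,g^no)|$ is bounded if the axis contains no copy. If the axis contains a copy $\tau$, then the translates $g^k\tau$ show that $|\C(o,g^no)|\ge|n|-\ell$.
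\end{proof}

\begin{rem}
In general the quasi-tree $\ga$ cannot be replaced by a tree. Cohen \cite{Coh} found an acylindrically hyperbolic right angled Artin group with no non-elementary acylindrical action on a simplicial tree. By \cite[Section 6]{MO}, such a group has an action satisfying the hypothesis of Corollary \ref{cor:axis}.
\end{rem}

\end{document}
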